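\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\K}{\mathbf{K}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\as}{\mathsf{a}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{inttheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{GABRIEL'S THEOREM FOR FINITARY 2-CATEGORIES, \\ TWISTED AND UNTWISTED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushright}
\emph{Things which are equal to the same thing are also equal to one another.}\\
Euclid, \emph{Elements}, Common Notion 1
\end{flushright}

\begin{abstract}
\noindent
We correct Xantcha's theorem that every finitary 2-category is bi-equivalent with a quiver 2-category, and we determine its range. Once finitely many associator matrices are added to the data, the theorem holds in general, and the whole presentation is unique up to gauge. Without them, it fails for every fiat 2-category, and every 2-category with one 0-cell, whose Gabriel 2-quiver has a non-stationary 1-edge. For two 0-cells we give an exact criterion. For three, the question is undecidable.

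As an application, the only finite tensor category with a strict and skeletal model is that of vector spaces.
\end{abstract}

\bigskip

\noindent
Over an algebraically closed field, a finite-dimensional algebra is described up to Morita equivalence by its Gabriel quiver and an admissible ideal. The finitary 2-categories of Mazorchuk \& Miemietz \cite{Cell} are the counterparts of such algebras one level up, and Xantcha \cite{X} proposed to describe them by three pieces of data:
\begin{enumerate}
\item a \emph{bound 2-quiver}, recording the indecomposable 1-cells, their composition table and generators of the radical;
\item an \emph{admissible ideal}, which determines vertical composition;
\item \emph{vertical drop relations}, which determine horizontal composition.
\end{enumerate}
The outcome is called a \emph{quiver 2-category}. The main theorem of \cite{X} asserts that these exhaust the finitary 2-categories up to bi-equivalence, the reduced 2-quiver being unique.

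The existence assertion is incorrect. Its proof treats the chosen representatives of the 1-cells as forming a sub-2-category. They are closed under composition only up to isomorphism, and the isomorphisms cannot always be chosen associatively. Indeed, a quiver 2-category is both strict and locally skeletal, and it is well known that vector spaces graded by a finite group, with a non-trivial 3-cocycle class as associator, have no such model; see Section 2.8 of \cite{EGNO}. Hagge \& Hong \cite{HH} remark that fusion categories do not usually have one. Elgueta \cite{Elgueta} observed that the usual formul\ae{} for the totally coordinatised 2-vector spaces of Kapranov \& Voevodsky are not strictly associative. We know of no earlier classification of the categories that do have such a model.

Two tasks therefore remain: to find a theorem valid for all finitary 2-categories, and to find out for which of them the original statement is true. For the first, we add a fourth piece of data, an invertible matrix for each composable triple of 1-edges (Definition \ref{D: Twisted}).

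\begin{inttheorem}[\ref{S: Every} and \ref{S: Gauge}]
Every finitary 2-category is bi-equivalent with a twisted quiver 2-category. The reduced bound 2-quiver is unique, and the remaining data, finitely many matrices subject to finitely many equations, are unique up to gauge.
\end{inttheorem}

The proof is by transport of structure. It extends the familiar description of fusion categories by $F$-matrices, for which see Davidovich, Hagge \& Wang \cite{DHW}.

The second task occupies most of the paper. Call a finitary 2-category \textbf{rectifiable} if it is bi-equivalent with an untwisted quiver 2-category. We find an arithmetical obstruction, a form of Gauss's Lemma for 1-cells (Theorem \ref{S: Gauss}). It excludes even $\Z/2$-graded vector spaces with the \emph{trivial} cocycle; Example \ref{X: Graded} shows this in a few lines and may be read at once. Our principal results are as follows.

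\begin{inttheorem}[\ref{S: Cycles} and \ref{S: Classification}]
In the Gabriel 2-quiver of a rectifiable 2-category, every oriented cycle of non-stationary 1-edges composes to zero. The converse holds if there are at most two vertices. A finitary 2-category which is fiat, or has a single 0-cell, is rectifiable if and only if all its 1-edges are stationary.
\end{inttheorem}

Allowing a bounded number of copies of each 1-cell does not help.

\begin{inttheorem}[\ref{S: Unbounded}]
If a finitary 2-category $C$ has an indecomposable 1-cell $X\to X$ not isomorphic to $I_X$, then the isomorphism classes of $C(X,X)$ have no finite bound on their size.
\end{inttheorem}

Finally, no effective criterion extends the classification beyond two vertices.

\begin{inttheorem}[\ref{S: Undecidable}]
Rectifiability is undecidable, already for twisted quiver 2-categories with three vertices, no 2-edges and identity associator matrices.
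\end{inttheorem}

The last section contains examples and applications.

\setcounter{section}{-1}
\section{Quiver 2-Categories}

We fix an algebraically closed field $\K$, of any characteristic. All categories and functors are $\K$-linear, and 2-categories are strict. A \emph{bi-equivalence} is a pseudofunctor which is a local equivalence and is surjective on 0-cells up to equivalence. As in \cite{X}, we write $FG$ and $\alpha\beta$ for horizontal composites, $\alpha\circ\beta$ for vertical ones, and $I_X$ and $\iota_F$ for identities.

A 2-category $C$ is \textbf{finitary} if it has finitely many 0-cells, its identity 1-cells are indecomposable, and each $C(X,Y)$ is additive and idempotent complete, with finite-dimensional spaces of 2-cells and finitely many indecomposables up to isomorphism. We write $[A:F]$ for the multiplicity of an indecomposable $F$ in a 1-cell $A$. In a \emph{fiat} 2-category every 1-cell has an adjoint, and no other property of these will be used.

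The following notions are due to Xantcha. A \textbf{bound 2-quiver} $Q$ has finitely many vertices, 1-edges between vertices, and 2-edges between parallel 1-edges. There is a \emph{stationary} 1-edge $I_X$ at each vertex. Let $M(X,Y)$ be the free commutative monoid on the 1-edges $X\to Y$. \emph{Binding relations} express each composite of two 1-edges as a sum of 1-edges, in such a way that $M$ becomes a category with biadditive composition and identities $I_X$. The 2-quiver is \textbf{reduced} if distinct vertices are non-isomorphic in $M$.

An ideal $J$ of linear combinations of 2-paths is \textbf{admissible} if it contains all sufficiently long paths and involves none of length less than 2. Write $\cP=\K Q/J$ for the family of categories $\cP(X,Y)$ whose objects are the elements of $M(X,Y)$ and whose morphisms are matrices of linear combinations of 2-paths modulo $J$. \emph{Vertical drop relations} prescribe the operations $F_\ast(\xi)=\iota_F\xi$ and $F^\ast(\xi)=\xi\iota_F$ of a strict 2-category structure on $\cP$ extending $M$. The result is a \textbf{quiver 2-category}.\footnote{In \cite{X}, the operations are also required to be additive in $F$. We understand this up to natural isomorphism, where it is automatic. Our obstructions apply a fortiori to any stronger reading. Literally block-diagonal additivity on both sides would make $\End(I\oplus I)$ commutative, by the Interchange Law.}

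The \textbf{Gabriel 2-quiver} $Q_C$ has the equivalence classes of 0-cells as vertices. Its 1-edges are the isomorphism classes of indecomposable 1-cells between chosen representatives, bound by their composition table, and it has $\dim(\Rad/\Rad^2)(F,G)$ 2-edges from $F$ to $G$. It is reduced and invariant under bi-equivalence. Gabriel's classical theorem \cite{ARS}, applied to each $C(X,Y)$, gives an admissible ideal $J$ and equivalences
\begin{equation}\label{E: Psi}
\Psi\colon \K Q_C/J(X,Y)\to C(X,Y)
\end{equation}
which send each 1-edge to a representative of it, with $\Psi(I_X)=I_X$.

Call a 2-category \textbf{locally skeletal} if isomorphic 1-cells are equal.

\begin{lemma}\label{L: Skeletal}
A finitary 2-category is rectifiable if and only if it is bi-equivalent with a locally skeletal 2-category.
\end{lemma}

\begin{proof}
Each $\cP(X,Y)$ is skeletal by the Krull--Schmidt Theorem. Conversely, if $C$ is locally skeletal, the equivalences \eqref{E: Psi} are isomorphisms, and horizontal composition may be carried back along them.
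\end{proof}

\section{Twisted Vertical Drop}

Let $\cP=\K Q/J$, and let $\cP^\circ(X,Y)$ be the full subcategory of $\cP(X,Y)$ on the 1-edges. Since every 1-cell is a sum of 1-edges, we have the \emph{Extension Principle}: a natural transformation between multilinear functors on the categories $\cP(X,Y)$ is the same thing as a natural transformation between their restrictions to the $\cP^\circ(X,Y)$.

Order the 1-edges once and for all, and list the summands of every 1-cell in this order. For $A=\bigoplus F_i$ and $B=\bigoplus G_j$, we identify $\bigoplus F_iG_j$ with $AB$ by listing the pairs $(i,j)$ lexicographically and then sorting the resulting summands, keeping equal ones in their order.

\begin{definition}\label{D: Twisted}
\textbf{Twisted drop relations} on $\cP$ consist of 2-cells
$$
F_\ast(\beta)\colon FG\to F\tilde G,\qquad G^\ast(\alpha)\colon FG\to\tilde FG,\qquad
\as_{F,G,H}\colon (FG)H\to F(GH),
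$$
for composable 1-edges $F,G,H$ and 2-edges $\alpha\colon F\to\tilde F$, $\beta\colon G\to\tilde G$, subject to four axioms.
\begin{enumerate}
\item[\textsc{i}.] Extended to linear combinations of 2-paths, $F_\ast$ and $G^\ast$ annihilate $J$. For stationary 1-edges, they are identities.
\item[\textsc{ii}.] $\tilde F_\ast(\beta)\circ G^\ast(\alpha)=\tilde G^\ast(\alpha)\circ F_\ast(\beta)$.
\end{enumerate}
Axiom \textsc{ii} extends to 2-paths by induction, and the common value defines a bilinear functor $(\alpha,\beta)\mapsto\alpha\beta$ on $\cP^\circ$. Extend it entry by entry to $\cP$, using the identification above.
\begin{enumerate}
\item[\textsc{iii}.] The $\as_{F,G,H}$ are invertible and natural with respect to 2-edges in each variable.
\end{enumerate}
Thus $\as$ extends to a natural isomorphism on all triples of 1-cells.
\begin{enumerate}
\item[\textsc{iv}.] For all composable 1-edges, $\as_{F,I,G}=\iota_{FG}$ and
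$$
\as_{F,G,HK}\circ\as_{FG,H,K}=(\iota_F\as_{G,H,K})\circ\as_{F,GH,K}\circ(\as_{F,G,H}\iota_K).
$$
\end{enumerate}
\end{definition}

As $J$ is finitely generated, these are finitely many conditions on finitely many matrices. By the Extension Principle, Axiom \textsc{iv} holds for all 1-cells. Hence $\cP$ is a bicategory with associator $\as$ and identity unitors.

By the Coherence Theorem \cite{MP}, a bicategory is bi-equivalent with the 2-category whose 1-cells are strings of its 1-cells, and whose 2-cells are those between the left-bracketed composites. For $\cP$, we call this 2-category a \textbf{twisted quiver 2-category}. It is finitary, being locally equivalent with $\cP$.

\begin{theorem}\label{S: Every}
Every finitary 2-category is bi-equivalent with a twisted quiver 2-category on a reduced bound 2-quiver, which is unique up to isomorphism.
\end{theorem}

\begin{proof}
Take $\Psi$ as in \eqref{E: Psi}. For composable 1-edges, choose isomorphisms $\phi_{F,G}\colon\Psi(F)\Psi(G)\to\Psi(FG)$, taking the identity if $F$ or $G$ is stationary. Since $\Psi$ is fully faithful, the equation
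\begin{equation}\label{E: Transport}
\Psi(\alpha\beta)\circ\phi=\phi\circ(\Psi(\alpha)\Psi(\beta))
\end{equation}
defines a bilinear functor on $\cP^\circ$, and so gives operations satisfying \textsc{i} and \textsc{ii}. By the Extension Principle, $\phi$ extends to all pairs of 1-cells so that \eqref{E: Transport} holds for all 2-cells. Define a natural isomorphism $\as$ by
\begin{equation}\label{E: Associator}
\Psi(\as_{A,B,D})\circ\phi_{AB,D}\circ(\phi_{A,B}\iota)=\phi_{A,BD}\circ(\iota\phi_{B,D}).
\end{equation}
Then $\as_{F,I,G}=\iota$. For each bracketing of four 1-cells, iterating $\phi$ identifies its image under $\Psi$ with the strict composite of the four images. All five sides of the pentagon respect these identifications, by \eqref{E: Transport} and \eqref{E: Associator}, so it commutes. The same two equations say that $(\Psi,\phi)$ is a pseudofunctor, hence a bi-equivalence.

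For uniqueness, the radical of $\cP$ is generated by the 2-edges, and these form a basis of $\Rad/\Rad^2$ by admissibility. A reduced $Q$ is therefore the Gabriel 2-quiver of every twisted quiver 2-category built on it.
\end{proof}

\begin{definition}
Let $\cP$ and $\cP'$ carry twisted drop relations. A \textbf{gauge transformation} $\cP\to\cP'$ consists of:
\begin{enumerate}
\item bijections $\Theta$ of vertices and of 1-edges, inducing an isomorphism $M\cong M'$;
\item extensions of these to isomorphisms $\Theta\colon\cP^\circ(X,Y)\to\cP'^\circ(\Theta X,\Theta Y)$, to be applied to matrices entry by entry;
\item invertible 2-cells $\gamma_{F,G}\colon\Theta(F)\Theta(G)\to\Theta(FG)$, natural with respect to 2-edges and equal to $\iota$ if $F$ or $G$ is stationary, such that for all composable 1-edges
$$
\Theta(\as_{F,G,H})\circ\gamma_{FG,H}\circ(\gamma_{F,G}\iota)
=\gamma_{F,GH}\circ(\iota\gamma_{G,H})\circ\as'_{\Theta F,\Theta G,\Theta H}.
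$$
\end{enumerate}
\end{definition}

\begin{theorem}\label{S: Gauge}
Twisted quiver 2-categories on reduced 2-quivers are bi-equivalent if and only if their data are related by a gauge transformation.
\end{theorem}

\begin{proof}
By the Extension Principle, a gauge transformation extends to a pseudofunctor, evidently a bi-equivalence.

Conversely, a bi-equivalence $\Theta\colon\cP\to\cP'$ is bijective on vertices, because the 2-quivers are reduced. It is a local isomorphism, because the categories $\cP(X,Y)$ are skeletal. Its local functors may be replaced by naturally isomorphic ones, the constraints being transported accordingly. We may thus assume that the unit constraints are identities and that $\Theta$ acts on matrices entry by entry. The composition constraints are then the required $\gamma_{F,G}$.
\end{proof}

In particular, bi-equivalence comes down to the solvability of finitely many finite systems of polynomial equations. For data over the prime field it is therefore decidable.

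\section{Stable Subspaces}

In this section, $C$ is a finitary 2-category, except that its identity 1-cells need not be indecomposable. For an indecomposable $F\colon X\to Y$, consider the functor
$$
S_F(A)=C(F,A)/\Rad(F,A)
$$
on $C(X,Y)$. The dimension of $S_F(A)$ is $[A:F]$.

Fix $m\geq1$ and, at each 0-cell, a 1-cell $N\cong I^{\oplus m}$. For a subspace $U\subseteq S_F(A)$, put
$$
NU=\sum_{\epsilon\colon I\to N}S_F(\epsilon\iota_A)(U)\subseteq S_F(NA),\qquad
UN=\sum_{\epsilon\colon I\to N}S_F(\iota_A\epsilon)(U)\subseteq S_F(AN).
$$
The $m$ inclusions of a decomposition of $N$ give identifications
$$
S_F(NA)=\K^m\otimes S_F(A),\qquad S_F(AN)=S_F(A)\otimes\K^m,
$$
under which $NU=\K^m\otimes U$ and $UN=U\otimes\K^m$. To see this, it is enough to know that each $\rho\in\End(I)$ acts on $S_F(A)$ by a scalar. Now $(\rho\iota_A)\circ\xi=\xi\circ(\rho\iota_F)$ for $\xi\colon F\to A$, and $\rho\iota_F$ is a scalar modulo the radical; the action on the right is similar.

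Thus $U\mapsto NU$ is injective. Strict associativity and the Interchange Law give $(NU)N=N(UN)$.

\begin{definition}
A 1-cell $A$ is \textbf{central} if $NA=AN$. For such $A$, a subspace $U\subseteq S_F(A)$ is \textbf{stable} if $NU=UN$.
\end{definition}

Composites of central 1-cells are central. In a locally skeletal 2-category, all 1-cells are central. The next two lemmata show that multiples of $N$ have few stable subspaces, while composites have many.

\begin{lemma}\label{L: Division}
If $A$ is central, every stable subspace of $S_F(N^qA)$ has dimension divisible by $m^q$.
\end{lemma}

\begin{proof}
By induction, it suffices to show that a stable $U\subseteq S_F(NA)$ equals $NU'$ for some stable $U'\subseteq S_F(A)$.

Put $B=NA=AN$. For $\alpha\in\End(N)$, the subspace $NU\subseteq S_F(NB)$ is invariant under $\alpha\iota_B$. But $NU=UN$ and
$$
\alpha\iota_B=\alpha\iota_{AN}=(\alpha\iota_A)\iota_N.
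$$
In the identification $S_F(BN)=S_F(B)\otimes\K^m$, this says that $U\otimes\K^m$ is invariant under $S_F(\alpha\iota_A)\otimes1$. Hence $U$ is invariant under $S_F(\alpha\iota_A)$. Letting $\alpha$ run through the matrix units, we find that $U\subseteq\K^m\otimes S_F(A)$ has the form $\K^m\otimes U'=NU'$. Finally,
$$
N(U'N)=(NU')N=UN=NU,
$$
whence $U'N=U=NU'$.
\end{proof}

\begin{lemma}\label{L: Filtration}
Let $A\colon Y\to Z$ and $B\colon X\to Y$ be central. Then $S_H(AB)$ has a filtration by stable subspaces in which each pair of indecomposables $F\colon Y\to Z$, $G\colon X\to Y$ contributes $[FG:H]$ factors of dimension $[A:F][B:G]$.
\end{lemma}

\begin{proof}
The bilinear functor $T(A',B')=S_H(A'B')$ on $C(Y,Z)\times C(X,Y)$ is a finite-dimensional module over the tensor product of the two basic algebras. The simple modules are the functors $S_F\otimes S_G$, and this one occurs $\dim T(F,G)=[FG:H]$ times in a composition series. Evaluate such a series at $(A,B)$. It remains to show that $T'(A,B)$ is stable for every subfunctor $T'\subseteq T$.

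Since $T'$ is additive in each variable,
$$
N\,T'(A,B)=T'(NA,B),\qquad T'(A,B)\,N=T'(A,BN),
$$
and likewise
$$
T'(AN,B)=\sum_{\epsilon\colon I\to N}S_H(\iota_A\epsilon\iota_B)\bigl(T'(A,B)\bigr)=T'(A,NB).
$$
As $NA=AN$ and $NB=BN$, all these subspaces coincide.
\end{proof}

\begin{theorem}[Gauss's Lemma for 1-cells]\label{S: Gauss}
Let $C$ be locally skeletal. If $m$ divides every multiplicity in $AB$, then $m$ divides $[A:F][B:G]$ for all indecomposable $F,G$ with $FG\neq0$.
\end{theorem}

\begin{proof}
We have $AB=ND$ for some $D$. Let $H$ be an indecomposable summand of $FG$. By Lemma \ref{L: Filtration}, $[A:F][B:G]$ is the difference of the dimensions of two stable subspaces of $S_H(ND)$. Both are divisible by $m$, by Lemma \ref{L: Division}.
\end{proof}

\section{Vanishing Cycles}

\begin{definition}
A bound 2-quiver has \textbf{vanishing cycles} if $F_1\cdots F_r=0$ whenever $F_1,\dots,F_r$ are non-stationary 1-edges forming an oriented cycle, $r\geq1$.
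\end{definition}

For $r=1$, this says that the stationary 1-edges are the only loops.

Suppose that $F$ is a non-stationary loop at $X$. We set up some notation for the next two proofs. Let $\Lambda$ be the ring of differences of $M(X,X)$, a free abelian group on the loops. The minimal polynomial $f$ of $F$ is monic and integral, of degree $d\geq2$. Since $I,F,\dots,F^{d-1}$ are linearly independent, there is an additive map $\ell\colon\Lambda\to\Z$ with
$$
\ell(I)=\dots=\ell(F^{d-2})=0,\qquad \ell(F^{d-1})=c>0.
$$
For a positive integer $a$, write $f(x)-f(-a)=(x+a)g_a(x)$. Then $g_a$ is monic and integral of degree $d-1$, and
\begin{equation}\label{E: Factor}
(aI+F)\,g_a(F)=-f(-a)I,\qquad \ell(g_a(F))=c.
\end{equation}

\begin{theorem}\label{S: Cycles}
The Gabriel 2-quiver of a rectifiable 2-category has vanishing cycles.
\end{theorem}

\begin{proof}
We may assume $C$ locally skeletal. Suppose there is a non-stationary loop $F$. As $d\geq2$, we can choose $a$ with $m=|f(-a)|>ac$. Put $A=aI+F$, and choose $B\in M(X,X)$ congruent to $g_a(F)$ modulo $m\Lambda$. By \eqref{E: Factor}, $m$ divides $AB$. Theorem \ref{S: Gauss}, applied to the pairs $(I,G)$, shows that $m$ divides $aB$. Hence $m$ divides $a\ell(B)$, and so also $ac$, which is absurd.

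Next, let $F\colon X\to Y$ and $G\colon Y\to X$ be 1-edges with $X\neq Y$. By what was just shown, $GF=nI_X$ and $FG=n'I_Y$. If $n\neq0$, Theorem \ref{S: Gauss} gives $n=1$. Then $F=FGF=n'F$, so $n'=1$, although the 2-quiver is reduced. Thus $GF=0$. A longer cycle is a sum of such composites.
\end{proof}

\begin{theorem}\label{S: Unbounded}
If a finitary 2-category $C$ has an indecomposable 1-cell $F\colon X\to X$ not isomorphic to $I_X$, then the isomorphism classes of $C(X,X)$ have no finite bound on their size.
\end{theorem}

\begin{proof}
First we find a prime $p$, with valuation $v$, such that $v(f(-a))-v(a)$ is unbounded above on the positive integers $a$ with $f(-a)\neq0$. If $f=x^d$, any prime will do. Otherwise, let $h\neq x$ be a monic irreducible factor of $f$. Infinitely many primes divide some value of $h$; take one not dividing its discriminant. By Hensel's Lemma, $h$ has a root $\rho\neq0$ in $\Z_p$, and we let $a$ tend $p$-adically to $-\rho$.

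Suppose that every class has at most $n$ members. Choose $P\cong I^{\oplus p}$ and put $N=P^{n!}$. For any 1-cell $A$, the 1-cell $\tilde A=P^nAP^n$ is central. Indeed, $P^iAP^{n-i}=P^jAP^{n-j}$ for some $0\leq i<j\leq n$, and then $\tilde A$ commutes with $P^{j-i}$.

Choose $a_0,\dots,a_n$ successively so that the numbers $e_j=v(f(-a_j))$ satisfy
\begin{equation}\label{E: Growth}
e_{j+1}-v(a_{j+1}c)>e_j+4n+n!.
\end{equation}
Put $A_j=a_jI+F$. Obtain $B_j\in M(X,X)$ from $g_{a_j}(F)$ by replacing the coefficients of $g_{a_j}$ with natural numbers congruent to them modulo $p^{e_j+1}$. By \eqref{E: Factor},
$$
A_jB_j=p^{e_j}T_j,
$$
where $T_j\in M(X,X)$ is a non-zero scalar modulo $p$, and so a unit of $\Z_p\otimes\Lambda$. All these elements commute, being rational polynomials in $F$. Since $v(\ell(B_j))=v(c)$, some multiplicity in $B_j$ has valuation at most $v(c)$. The same then holds for $D_j=B_j\prod_{i\neq j}T_i$.

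Represent $A_j$ and $D_j$ by 1-cells, and put
$$
W_j=P^{e_n-e_j}\tilde A_j\tilde D_j,\qquad j=0,\dots,n.
$$
These 1-cells are central, and all lie in the class $p^{e_n+4n}T_0\cdots T_n$. Let $\nu(W_j)$ be the least valuation of the dimension of a non-zero stable subspace of any $S_H(W_j)$. Then
$$
e_n-e_j-n!<\nu(W_j)\leq e_n-e_j+4n+v(a_jc).
$$
The left inequality is Lemma \ref{L: Division} with $q=\lfloor(e_n-e_j)/n!\rfloor$. For the right one, apply Lemma \ref{L: Filtration} to $P^{e_n-e_j}\tilde A_j$ and $\tilde D_j$. The first contains $I$ with multiplicity $p^{e_n-e_j+2n}a_j$, and the second has a multiplicity of valuation at most $2n+v(c)$. The product of these multiplicities is a difference of dimensions of stable subspaces.

Now \eqref{E: Growth} gives $\nu(W_{j+1})<\nu(W_j)$. So the $W_j$ are $n+1$ distinct members of one class, a contradiction.
\end{proof}

\section{Liftings}

We turn to sufficient conditions. The Kronecker product makes matrices into a strict monoidal category because the lexicographic identification of an $m\times n$ grid with a list of length $mn$ is associative. We shall cut multiplicities into blocks and apply this identification block by block.

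Let $\Pi$ be the semi-ring with $\N$-basis $[1],[2],[3],\dots$ and product $[m][n]=[mn]$. Put $[0]=0$, and let $|\cdot|\colon\Pi\to\N$ be the homomorphism $[n]\mapsto n$. Note that $[2]\neq2[1]$. Additive and biadditive maps of free commutative monoids extend to coefficients in $\Pi$.

\begin{definition}
A \textbf{lifting} of $\N^k$ is a map $\sigma\colon\N^k\to\Pi^k$ such that $|\sigma(x)|=x$ and $\sigma(mx)=[m]\sigma(x)$.
\end{definition}

A vector is \emph{primitive} if its entries have greatest common divisor 1. The \textbf{plain lifting} is given by $\sigma(mx)=[m]x$ for primitive $x$. It commutes with every additive map that preserves primitive vectors.

\begin{theorem}\label{S: Lifting}
Suppose that $Q_C$ has vanishing cycles and that every composite of three non-stationary 1-edges is zero. If the monoids $M(X,Y)$ have liftings with $\sigma(AB)=\sigma(A)\sigma(B)$, then $C$ is rectifiable.
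\end{theorem}

\begin{proof}
Represent the 1-edges by 1-cells of $C$, the stationary ones by identities. For each composable pair, fix the inclusions $\mu_t\colon H_t\to FG$ of a decomposition into representatives, taking the identity if $F$ or $G$ is stationary.

For primitive $A$, write $\sigma(A)=\sum_{\omega\in\Omega_A}[n_\omega]F_\omega$ with $n_\omega\geq1$. For $m\geq1$, let $s(mA)$ be a direct sum in $C$ with inclusions
$$
\lambda_{\omega,k}\colon F_\omega\to s(mA),\qquad \omega\in\Omega_A,\quad 0\leq k<mn_\omega.
$$
We take $s(I)=I$ with the identity inclusion, and $s(0)=0$.

Let $A$ and $B$ be primitive, with $AB=cD$, where $c\geq1$ and $D$ is primitive. The equation $\sigma(A)\sigma(B)=[c]\sigma(D)$ provides a bijection $(\omega,\omega',t)\mapsto\omega''$ onto $\Omega_D$, where $t$ indexes the summands of $F_\omega F_{\omega'}$, such that
$$
F_{\omega''}=H_t\qquad\text{and}\qquad cn_{\omega''}=n_\omega n_{\omega'}.
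$$
Fix one, taking the obvious one if $A$ or $B$ is $I$. Define isomorphisms $\phi\colon s(mA)s(m'B)\to s(mm'AB)$ by
$$
\phi\circ(\lambda_{\omega,k}\lambda_{\omega',k'})\circ\mu_t=\lambda_{\omega'',\,km'n_{\omega'}+k'}.
$$
When a composite is zero, there is only one choice for $\phi$.

If either factor is $I$, then $\phi$ is an identity. We claim also that $\phi\circ(\phi\iota)=\phi\circ(\iota\phi)$. Only triples with non-zero composite need be considered, and by hypothesis one member of such a triple is a multiple of $I$. Both sides then send a summand to the block $\omega''$ determined by the other two members, since our bijections depend only on primitive vectors. Within this block, both send it to the lexicographic position of its triple of indices $(k,k',k'')$. This proves the claim.

Now take $M$ as the category of 0- and 1-cells, $C(s(A),s(B))$ as the space of 2-cells $A\to B$, and $\phi\circ(\alpha\beta)\circ\phi^{-1}$ as the horizontal composite. By the preceding paragraph, this is a strict 2-category. It is locally skeletal, and $(s,\phi)$ is a bi-equivalence from it to $C$.
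\end{proof}

\begin{theorem}\label{S: Classification}
Let $C$ be a finitary 2-category.
\begin{enumerate}
\item If $Q_C$ has at most two vertices, then $C$ is rectifiable if and only if $Q_C$ has vanishing cycles.
\item If $C$ has a single 0-cell, or if every 1-cell has an adjoint, then $C$ is rectifiable if and only if all 1-edges of $Q_C$ are stationary.
\end{enumerate}
\end{theorem}

\begin{proof}
Under either condition, any composite of two non-stationary 1-edges is zero. The plain liftings then satisfy $\sigma(AB)=\sigma(A)\sigma(B)$, and Theorem \ref{S: Lifting} applies.

Necessity follows from Theorem \ref{S: Cycles}. In the case of adjoints, let $F\colon X\to Y$ be a 1-edge with $X\neq Y$, and let $G$ be adjoint to it. Then $F$ is a summand of $FGF$, so $GF\neq0$, and some cycle does not vanish.
\end{proof}

\section{Three Vertices}

By a \textbf{system} we mean a finite family of monoids $V_s=\N^{k_s}$, with finitely many additive maps $f_t\colon V_{s(t)}\to V_{r(t)}$, where $s(t)\neq r(t)$. We attach to it a bound 2-quiver with vertices $X,Y,Z$ and no 2-edges. The non-stationary 1-edges are the basis vectors of
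$$
M(X,Y)=\bigoplus_sV_s,\qquad M(Y,Z)=\bigoplus_t(\N G_t\oplus\N G'_t),\qquad M(X,Z)=\bigoplus_tV_{r(t)}^3.
$$
For $B=(B_s)$, the binding relations are
$$
G_tB=(B_{r(t)},\,f_tB_{s(t)},\,0),\qquad G'_tB=(0,\,B_{r(t)},\,f_tB_{s(t)}),
$$
both lying in the summand indexed by $t$. In particular,
\begin{equation}\label{E: Link}
G_tB=G'_t(f_tB)\qquad\text{for }B\in V_{s(t)}.
\end{equation}
Let all associator matrices be identities. Axiom \textsc{iv} holds, since every associator occurring in it has some $I$ among its arguments and so is an identity. We obtain a twisted quiver 2-category, the \textbf{2-category of the system}.

\begin{lemma}\label{L: System}
If the $V_s$ have liftings commuting with all the $f_t$, then the 2-category of the system is rectifiable.
\end{lemma}

\begin{proof}
Lift $M(X,Y)$ summand by summand, and $M(Y,Z)$ by replacing each coefficient $g$ with $[g]$. We lift $M(X,Z)$ summand by summand too, as follows.

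Regard the elements of $V=V_{r(t)}$ as linear forms in a polynomial ring over $\Z$. A \emph{splitting} of $(x_0,x_1,x_2)\in V^3$ is an unordered pair $y,z\in V$ with $y+z=x_1$ and $yz=x_0x_2$. Then $y$ and $z$ are the roots of $T^2-x_1T+x_0x_2$. The polynomial ring is an integrally closed domain. Hence a splitting is unique, and a triple splits if and only if any given positive multiple of it does. We therefore get a lifting by putting
$$
\sigma(x_0,x_1,x_2)=\bigl(\sigma(x_0),\,\sigma(y)+\sigma(z),\,\sigma(x_2)\bigr)
$$
if there is a splitting, and $(\sigma(x_0),\sigma(x_1),\sigma(x_2))$ if not.

Let $A$ contain $G_t$ and $G'_t$ with multiplicities $g$ and $g'$, and put $u=f_tB_{s(t)}$ and $w=B_{r(t)}$. The $t$-component of $AB$ is $(gw,\,gu+g'w,\,g'u)$, and it has the splitting $gu,g'w$. Its lift is
$$
\bigl([g]\sigma(w),\ [g]\sigma(u)+[g']\sigma(w),\ [g']\sigma(u)\bigr).
$$
Since $\sigma(u)=f_t\sigma(B_{s(t)})$, this is the $t$-component of $\sigma(A)\sigma(B)$. Now apply Theorem \ref{S: Lifting}.
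\end{proof}

In the opposite direction, stable subspaces can be carried along \eqref{E: Link}.

\begin{lemma}\label{L: Transfer}
Let $C$ be locally skeletal with zero radical. Let $F\colon X\to Y$, $G\colon Y\to Z$ and $H\colon X\to Z$ be indecomposable, with $[GF:H]=1$ and $[GF':H]=0$ for all other indecomposable $F'\colon X\to Y$. Then, for every $B$, there is an isomorphism $S_F(B)\cong S_H(GB)$ matching the stable subspaces.
\end{lemma}

\begin{proof}
Let $\mu\colon H\to GF$ be an inclusion. The map $\theta(\xi)=(\iota_G\xi)\circ\mu$ is a natural transformation $S_F(B)\to S_H(GB)$. It is invertible for indecomposable $B$, hence for all $B$. By naturality,
$$
\theta(UN)=\theta(U)N,\qquad \theta(NU)=\sum_{\epsilon\colon I\to N}S_H(\iota_G\epsilon\iota_B)(\theta(U)).
$$
The 2-cells $\iota_G\epsilon$ span $C(G,GN)=C(G,NG)$, and so do the 2-cells $\epsilon\iota_G$. Hence $\theta(NU)=N\theta(U)$.
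\end{proof}

Post \cite{Post} proved that no algorithm decides, given pairs $(u_1,v_1),\dots,(u_k,v_k)$ of words in two letters, whether
$$
u_{i_1}\cdots u_{i_n}=v_{i_1}\cdots v_{i_n}
$$
for some indices $i_1,\dots,i_n$ with $n\geq1$. We use the standard encoding of words by matrices, which goes back to Markov. Let the two letters act on $\N^2$ by
$$
L(p,q)=(p,p+q),\qquad R(p,q)=(p+q,q),
$$
and write $\mathbf1=(1,1)$. We shall need the following fact.
\begin{itemize}
\item[($\ast$)] If $wz=w'z'$, where $z,z'\in\N^2$, both entries of $z$ are positive, and the word $w'$ is no longer than $w$, then $w'$ is a prefix of $w$.
\end{itemize}
Indeed, the image of a positive vector under one letter lies outside the image of $\N^2$ under the other, so leading letters agree and may be cancelled. Since each letter increases the sum of the entries of a positive vector, it follows that $w\mathbf1$ determines $w$.

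\begin{theorem}\label{S: Undecidable}
No algorithm decides whether a twisted quiver 2-category with three vertices, no 2-edges and identity associator matrices is rectifiable.
\end{theorem}

\begin{proof}
Given an instance of Post's problem, choose distinct words $w_1,\dots,w_k$ of equal length, all beginning with $L^2$. Take five monoids
$$
V_1=\N,\qquad V_2=\N^2,\qquad V_3=\N\times(\N^2)^2,\qquad V,\qquad V',
$$
where $V$ and $V'$ are copies of $\N\times\N\times(\N^2)^3$. The maps of the system are the identity $V'\to V$ and
\begin{align*}
\pi&\colon V_2\to V_1, & (a,b)&\mapsto a,\\
\delta&\colon V_2\to V, & (a,b)&\mapsto(a,b,b\mathbf1,b\mathbf1,b\mathbf1),\\
f_i&\colon V\to V', & (a,b,h,x,y)&\mapsto(a,b,w_ih,u_ix,v_iy),\\
\kappa&\colon V_3\to V, & (c,h,x)&\mapsto(2c,c,L^2h,x,x).
\end{align*}
We claim that the 2-category of this system is rectifiable if and only if the instance has no solution.

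\emph{Suppose there is no solution.} Identify $V'$ with $V$, and let $O\subseteq V$ consist of the vectors
$$
f_{i_1}\cdots f_{i_n}\delta(a,b),\qquad n\geq0,\quad a\geq0,\quad b>0.
$$
Such a vector determines $a$ and $b$, and its $h$-component determines the indices, by ($\ast$). Lift it to $f_{i_1}\cdots f_{i_n}\delta([a],[b])$, and use the plain lifting outside $O$. This is a lifting of $V$ and of $V'$, because a vector lies in $O$ if and only if any given positive multiple of it does. Use the plain lifting on $V_1$ and $V_3$, and $(a,b)\mapsto([a],[b])$ on $V_2$.

These liftings commute with $\pi$ and the identity. They commute with $\delta$ by definition when $b>0$, and by inspection when $b=0$.

Consider $f_i$. It commutes with the lifting on $O$. It also preserves primitive vectors, being invertible over $\Z$, so it is enough to show that $f_iB\in O$ implies $B\in O$. Write $f_iB=f_{i_1}\cdots f_{i_n}\delta(a,b)$. Since $b\mathbf1$ is not in the image of $L^2$, we have $n\geq1$. Applying ($\ast$) to the $h$-component gives $i=i_1$, and $f_i$ may be cancelled.

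Finally, $\kappa$ preserves primitive vectors, having a left inverse over $\Z$. Its image misses $O$: a common element would have $n\geq1$ and $u_{i_1}\cdots u_{i_n}\mathbf1=v_{i_1}\cdots v_{i_n}\mathbf1$, and so would give a solution. Hence $\kappa$ commutes with the liftings, and Lemma \ref{L: System} applies.

\emph{Suppose there is a solution} $i_1,\dots,i_n$, and that a locally skeletal model exists. Take $m=2$. Call a vector $B$ in $V_1$, $V_2$, $V$ or $V'$ \emph{reducible} if $S_F(B)$ contains a stable line, where $F$ is the first basis vector of the monoid in question. For each map $f_t$ of the system, let $H_t$ be the first basis vector of the middle factor of $V_{r(t)}^3$.

By Lemma \ref{L: Transfer}, a vector $B'\in V_{r(t)}$ is reducible if and only if $S_{H_t}(G'_tB')$ contains a stable line. Every map other than $\kappa$ preserves the first coordinate. For such a map, the same lemma shows that $B\in V_{s(t)}$ is reducible if and only if $S_{H_t}(G_tB)$ contains a stable line. By \eqref{E: Link}, $B$ is then reducible if and only if $f_tB$ is.

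The solution gives an equation
$$
B':=f_{i_1}\cdots f_{i_n}\delta(2,1)=\kappa(B),\qquad B=(1,h,x),
$$
for some $h$ and $x$. By Lemma \ref{L: Filtration}, the space $S_{H_\kappa}(G'_\kappa B')=S_{H_\kappa}(G_\kappa B)$ has a stable filtration with two factors of dimension 1. So $B'$ is reducible. Hence so are $\delta(2,1)$, then $(2,1)$, and then $\pi(2,1)=2\in V_1$. But this last vector is the 1-cell $NF$, and $S_F(NF)$ has no stable line, by Lemma \ref{L: Division}. This contradiction proves the claim, and with it the theorem.
\end{proof}

\section{Examples}

\begin{example}\label{X: Graded}
Here is the smallest case of the obstruction, argued directly. Suppose that $\Z/2$-graded vector spaces, with simple objects $I$ and $F$, have a strict and skeletal model. Put $N=I\oplus I$ and $A=I\oplus F$, so that $AA=NA=AN$. Let $\pi\in\End(A)$ be the projection onto $I$. Then $\iota_N\pi=\pi\iota_N$, both being the projection onto the even part. Thus $\eta=\pi\iota_A$ satisfies
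$$
\iota_N\eta=\pi\iota_{NA}=\pi\iota_{AN}=\eta\iota_N.
$$
For $\alpha\in\End(N)$, the left side commutes with $\alpha\iota_{AA}=(\alpha\iota_A)\iota_N$. Hence $\eta$ commutes with every $\alpha\iota_A$, so the $2\times2$ matrices act on its image, and the image has even multiplicities. But the image is $I\oplus F$.
\end{example}

\begin{example}
In a finite tensor category, the direct sums of projective objects and copies of the unit are closed under the tensor product (Section 4.2 of \cite{EGNO}). If the category is strict and skeletal, they form a locally skeletal finitary 2-category with one 0-cell. By Theorem \ref{S: Classification}, the unit is the only indecomposable projective. So \emph{a finite tensor category has a strict and skeletal model if and only if it is equivalent to the category of vector spaces}. This excludes the representations of every non-trivial finite group, in every characteristic.
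\end{example}

\begin{example}
The last section of \cite{X} considers the 2-categories of ordered monoids, those of projective functors, and a fiat 2-category with a Duflo involution that is not self-adjoint. Each has one 0-cell, so by Theorem \ref{S: Classification} it is rectifiable only in the trivial case where the identity is its sole indecomposable 1-cell. This concerns their presentation only. It does not affect their construction from monoids or bimodules, and Theorem \ref{S: Every} provides twisted presentations.
\end{example}

\begin{example}
The totally coordinatised 2-vector spaces have matrices of natural numbers as 1-cells. Elgueta \cite{Elgueta} obtained a strict version by adding more 1-cells. This was unavoidable: no choice of horizontal composition makes the original version strict. Restrict to the 0-cells $1$ and $2$. The equation
$$
\begin{pmatrix}1&1\end{pmatrix}\begin{pmatrix}1\\1\end{pmatrix}=\begin{pmatrix}2\end{pmatrix}
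$$
then contradicts Theorem \ref{S: Gauss}, which does not require indecomposable identities.
\end{example}

\begin{example}
Theorem \ref{S: Unbounded} cannot be strengthened to say that some class is infinite. Vector spaces graded by a finite group $\Gamma$ have a strict model whose objects are finite lists of elements of $\Gamma$, multiplied lexicographically. Its isomorphism classes are finite.
\end{example}

\begin{example}
One might hope to save the untwisted theorem by disregarding the order of summands, that is, by allowing permutation matrices as the $\as_{F,G,H}$ in Definition \ref{D: Twisted}. Among fusion categories, this yields only the graded vector spaces of the preceding example.

Indeed, suppose a fusion category is presented in this way. Let $G$ be dual to a 1-edge $F$, and let $\pi$ and $\pi'$ be the projections of $FG$ and $GF$ onto their unique summands $I$. Then $\pi\iota_F$ and $\iota_F\pi'$ are diagonal matrix units. By the adjunction identities, the entry of $\as_{F,G,F}$ joining them is non-zero, so this permutation matrix conjugates one into the other. The same holds for $\pi'\iota_G$ and $\iota_G\pi$. Suppressing associators, we get
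$$
\pi\iota_{FG}=\iota_F\pi'\iota_G=\iota_{FG}\pi.
$$
Composing vertically with the horizontal composite $\pi(\iota_{FG}-\pi)$ shows that the latter vanishes. Its image is the complement of $I$ in $FG$, so $FG=I$. The 1-edges therefore form a group, and the associators, being $1\times1$ permutation matrices, are trivial. Every other fusion category needs associator matrices that are not permutations.
\end{example}

\end{document}
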